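\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\diam}{diam}

\title{Non-Reversibility of Generic Isometries of the Urysohn Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A generic isometry of the Urysohn space, or of the Urysohn sphere, is
  not conjugate to its inverse. This answers a question of Carroy and
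  Melleray. More generally, an automorphism of a countably infinite
  group that preserves the conjugacy class of a generic isometric action
  on either space agrees with an inner automorphism on a subgroup of
  finite index.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An element of a group is called {\it reversible\/} if it is conjugate
to its inverse. For a group of transformations this means that the
dynamics does not detect the direction of time. In a Polish group one
may ask whether reversibility is generic in the sense of Baire
category, and the answer depends on the group. By a theorem of del
Junco \cite{dJ}, a generic measure preserving transformation is not
reversible. On the other hand, Rosendal \cite{R} proved that a generic
isometry of the rational Urysohn space is conjugate to each of its
non-zero powers.

The isometry group of the complete Urysohn space $\U$ resembles the
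first example in several respects. Its conjugacy classes are meager by
a result of Kechris (see \cite{R}). Melleray \cite{M} and Doucha and
Malicki \cite{DM} extended this to actions of all countably infinite
groups on $\U$ and on the Urysohn sphere $\U_1$. Melleray and Tsankov
\cite{MT} showed that the centralizer of a generic action of a
non-trivial torsion-free abelian group on $\U$ is the closure of its
image. Recently Carroy and Melleray \cite[Section 8, Question (5)]{CM}
asked whether a generic isometry of $\U$ is conjugate to its inverse,
and they pointed out the analogous question for $\U_1$.

The simplest invariants do not help here. The map $g^n \mapsto g^{-n}$
is a homeomorphism of $\langle g \rangle$, so $g$ and $g^{-1}$ are
always topologically similar in the sense of \cite{R}. Moreover,
$g^nx \mapsto g^{-n}x$ is an isometry for every point $x$, so the
restriction of $g$ to each orbit closure is reversible. An obstruction
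must therefore involve at least two orbits.

In this paper we answer the question in the negative for both spaces
(Theorem \ref{thm:inverse}). For $\U$ the reason is an identity: a
generic isometry $g$ satisfies
\[ \sup_{n \in \Z} \big[ d(x',g^ny') - d(x,g^ny) \big]
   = \inf_{k \in \Z} \big[ d(x',g^kx) + d(y',g^ky) \big] \]
for all $x,y,x',y'$. Thus the function $n \mapsto d(x,g^ny)$ determines
the orbit closure of the {\it ordered\/} pair $(x,y)$, whereas
reversing time interchanges $x$ and $y$.

Inversion is the outer automorphism of $\Z$, and so the question is a
special case of a problem about arbitrary countable groups.

\begin{definition}\label{def:intertwiner}
  Let $H$ be a subgroup of $\Gamma$ and let $\phi : H \to \Gamma$ be an
  injective homomorphism. A {\it $\phi$-intertwiner\/} of an action
  $\pi$ of $\Gamma$ on $X$ is a map $h : X \to X$ such that
  $h\pi(\gamma) = \pi(\phi(\gamma))h$ for all $\gamma \in H$. We denote
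  by $V(\phi)$ the set of $\delta \in \Gamma$ such that
  $\phi(\gamma) = \delta\gamma\delta^{-1}$ for all $\gamma$ in some
  finite index subgroup of $H$. We call $\phi$ {\it virtually inner\/}
  if $V(\phi) \ne \emptyset$.
\end{definition}

We prove that if $\alpha$ is an automorphism of a countably infinite
group and $\pi \circ \alpha$ is conjugate to $\pi$ for a non-meager set
of actions $\pi$, then $\alpha$ is virtually inner (Corollary
\ref{cor:aut}). The word ``virtually'' cannot be dropped (Theorem
\ref{thm:dihedral}). For groups with unique roots, such as free groups,
a generic action creates no new conjugacies between finite tuples
(Corollary \ref{cor:roots}). For infinite abelian groups we describe
the intertwiners completely (Theorem \ref{thm:abelian}). In particular,
the theorem of Melleray and Tsankov holds for all infinite abelian
groups, with or without torsion.

Our method is to extend a finite piece of an action as freely as
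possible and then to change one distance far along an orbit.
Perturbations of this kind were used to prove meagerness of conjugacy
classes by Slutsky \cite{S} and in \cite{M, DM}. Here the new distance
is taken to be half of the bound on the metric, which allows us to
compute its effect on all the other distances exactly.

Section \ref{sec:review} collects the facts about the Urysohn spaces
that we need. The perturbation is carried out in Section
\ref{sec:perturb}, and Section \ref{sec:powers} answers the question of
Carroy and Melleray. Section \ref{sec:groups} deals with general
countable groups, and the last section with abelian and dihedral ones.

\section{Brief Review of Actions on the Urysohn Spaces}
\label{sec:review}

Throughout the paper $\X$ is either $\U$ or $\U_1$, and
$\Delta \in \{\infty, 1\}$ is its diameter. The space $\X$ is complete
and separable, and it has the {\it extension property\/}: if $B$ is a
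finite metric space of diameter at most $\Delta$, then every isometric
map from a subset of $B$ into $\X$ extends isometrically to $B$.
Consequently, every isometry between finite subsets of $\X$ extends to
an element of $\Iso(\X)$.

The group $\Iso(\X)$ carries the topology of pointwise convergence. For
a countable group $\Gamma$ the set $\Rep(\Gamma)$ of homomorphisms
$\Gamma \to \Iso(\X)$ is closed in $\Iso(\X)^\Gamma$, hence Polish. A
property is {\it generic\/} if it holds on a comeager set. We identify
$\Rep(\Z)$ with $\Iso(\X)$, and write $\gamma x$ for $\pi(\gamma)x$
when the action is understood.

\begin{definition}
  A {\it $\Gamma$-space\/} is a separable pseudometric space $Y$ of
  diameter at most $\Delta$ with a distance preserving action of
  $\Gamma$. A {\it realization\/} of $Y$ is a pair $(\rho,\iota)$, where
  $\rho \in \Rep(\Gamma)$ and $\iota : Y \to (\X,\rho)$ is equivariant
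  and preserves distances.
\end{definition}

The following is a consequence of Kat\v{e}tov's construction \cite{K};
see \cite{U1} for $\U$ and \cite{U2} for $\U_1$.

\begin{theorem}[Uspenskij]\label{thm:usp}
  Every $\Gamma$-space has a realization.
\end{theorem}

\begin{definition}
  A {\it window\/} in a $\Gamma$-space $X$ is a pair $(S,A)$ of finite
  non-empty sets $S \subseteq \Gamma$ and $A \subseteq X$ with
  $1 \in S$. For $\eta > 0$, an {\it $\eta$-model\/} of $X$ on $(S,A)$
  is a $\Gamma$-space $Y$ with a map $a \mapsto \hat a$ from $A$ to $Y$
  such that
  \[ |d(s\hat a, s'\hat b) - d(sa,s'b)| \le \eta
     \quad \text{for all $s,s' \in S$ and $a,b \in A$}. \]
\end{definition}

\begin{lemma}\label{lem:realize}
  Every $\eta$-model of $(\X,\pi)$ on $(S,A)$ has a realization
  $(\rho,\iota)$ such that $d(\iota(s\hat a), \pi(s)a) \le \eta$ for
  $s \in S$ and $a \in A$. In particular,
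  \[ d(\iota(\hat a), a) \le \eta \quad \text{and} \quad
     d(\rho(s)a, \pi(s)a) \le 2\eta. \]
\end{lemma}

\begin{proof}
  For $i = (s,a) \in S \times A$ put $y_i = s\hat a$ and
  $z_i = \pi(s)a$. Keep the distances within each of these two families
  and set
  \[ d(y_i,z_j) = \min\big\{\Delta,\
     \eta + \min_k [d(y_i,y_k) + d(z_k,z_j)]\big\}. \]
  Since $|d(y_k,y_l) - d(z_k,z_l)| \le \eta$, this is a pseudometric.
  The extension property gives points $y_i' \in \X$ with
  $d(y_i',y_j') = d(y_i,y_j)$ and $d(y_i',z_i) \le \eta$. Now take any
  realization and conjugate it by an isometry of $\X$ that sends the
  image of each $y_i$ to $y_i'$.
\end{proof}

If the window is large and $\eta$ is small, then $\rho$ lies in a
prescribed neighborhood of $\pi$. All our density arguments end in this
way.

\section{Perturbations of Isometric Actions}
\label{sec:perturb}

We begin with the standard approximation of an action by a truncated
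path metric.

\begin{lemma}\label{lem:sparse}
  Let $(S,A)$ be a window in a $\Gamma$-space $X$, let $\eta > 0$, and
  let $M$ be a positive real number with $\diam(SA) \le M \le \Delta$.
  Let $\Gamma$ act on $Y = \Gamma \times A$ by left multiplication on
  the first coordinate, and put $\hat a = (1,a)$. There is an invariant
  metric $d_0 \le M$ on $Y$ such that
  \begin{enumerate}[(i)]
  \item $(Y,d_0)$ is an $\eta$-model of $X$ on $(S,A)$;
  \item the set
    $B = \{\delta \in \Gamma : d_0(u,\delta v) < M
    \text{ for some } u,v \in S \times A\}$ is finite.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For every $\gamma \in \Gamma$ and all distinct
  $(s,a),(s',b) \in S \times A$ join $(\gamma s,a)$ to $(\gamma s',b)$
  by an edge of length $d(sa,s'b) + \eta$. Let $d_0$ be the minimum of
  $M$ and the path distance, which may be infinite. The map
  $(\gamma,a) \mapsto \gamma a$ does not increase path distances, and
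  any two distinct points of $S \times A$ are joined by an edge. This
  gives (i).

  Every vertex lies on finitely many edges, and every edge has length
  at least $\eta$. So each open ball of radius $M$ is finite. Since the
  action on $Y$ is free, (ii) follows.
\end{proof}

Fix an infinite subgroup $H \le \Gamma$ and an injective homomorphism
$\phi : H \to \Gamma$. For $\delta,\delta' \in \Gamma$ set
\begin{align*}
  D(\delta,\delta') &= \{\gamma \in H :
     \phi(\gamma)\delta' = \delta\gamma\},\\
  E(\delta,\delta') &= \{\gamma \in H :
     \phi(\gamma)\delta' = \delta\gamma^{-1}\}.
\end{align*}
By an {\it ideal\/} we mean a family $\cI$ of subsets of $H$ that is
closed under subsets and finite unions, contains all finite sets, and
does not contain $H$.

\begin{definition}
  Given an ideal $\cI$ and points $x,y,x',y'$ of a $\Gamma$-space, put
  \begin{align*}
    L &= \sup\{ d(x',\phi(\gamma)y') - d(x,\gamma y) : \gamma \in H \},\\
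    P &= \inf\{ d(x',\delta x) + d(y',\delta' y) :
          D(\delta,\delta') \notin \cI \},\\
    Q &= \inf\{ d(x',\delta y) + d(y',\delta' x) :
          E(\delta,\delta') \notin \cI \},
  \end{align*}
  with the convention $\inf \emptyset = \infty$.
\end{definition}

These three quantities do not change under an equivariant distance
preserving map.

\begin{proposition}\label{prop:main}
  Let $\cI$ be an ideal. For a generic $\pi \in \Rep(\Gamma)$ and all
  $x,y,x',y' \in \X$,
  \[ L \ge \min\{\Delta/2,\ P,\ Q\}. \]
\end{proposition}

\begin{proof}
  Let $R = 1/2$ if $\X = \U_1$, and let $R$ be an arbitrary positive
  integer if $\X = \U$. Put $\Phi = L - \min\{R,P,Q\}$. As a function of
  $\pi$, the first term is a supremum of continuous functions and the
  second is an infimum of such functions. Hence $\Phi$ is lower
  semicontinuous in $\pi$. Moving each of the four points by at most
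  $\eta$ decreases $\Phi$ by at most $8\eta$. As $\X$ is separable, it
  is enough to prove that for fixed $R$, fixed $x,y,x',y'$ and fixed
  $\eps > 0$ the open set $\{\pi : \Phi > -\eps\}$ is dense.

  Take $\pi \in \Rep(\Gamma)$, a window $(S,A)$ with
  $x,y,x',y' \in A$, and $0 < \eta < \eps/8$. Choose a real number
  $t \ge R$ with $\diam(SA) \le 2t \le \Delta$. Apply Lemma
  \ref{lem:sparse} with $M = 2t$ to get $(Y,d_0)$ and $B$. Denote
  $\hat x, \hat y, \hat x', \hat y'$ by $p,q,p',q'$, and let $P_0$ and
  $Q_0$ be the values of $P$ and $Q$ for these points of $(Y,d_0)$.

  Choose $\gamma \in H$ outside $B^{-1}B$, outside $\phi^{-1}(B)$, and
  outside all those sets $D(\delta,\delta')$ and $E(\delta,\delta')$
  with $\delta,\delta' \in B$ that belong to $\cI$. This is possible,
  because we have excluded finitely many members of $\cI$. We now add to
  $Y$ an edge of length $t$ from $p$ to $\gamma q$, together with its
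  translates. More precisely, for $u,v \in Y$ set
  \[ e(u,v) = \inf_{\kappa \in \Gamma}
     \big[ d_0(u,\kappa p) + d_0(\kappa\gamma q, v) \big], \]
  \[ d_1(u,v) = \min\{ d_0(u,v),\ t + e(u,v),\ t + e(v,u) \}. \]
  Then $d_1$ is symmetric and invariant, $d_1 \le d_0$, and
  $d_1(p,\gamma q) \le t$.

  \medskip
  \textbf{Claim 1.} $(Y,d_1)$ is an $\eta$-model of $(\X,\pi)$ on
  $(S,A)$.

  \textit{Proof of Claim 1.} We first check that
  $d_1(u,w) \le d_1(u,v) + d_1(v,w)$. If both summands are at least $t$,
  this holds because $d_1 \le 2t$. Otherwise we may assume that
  $d_1(u,v) < t$. Then $d_1(u,v) = d_0(u,v)$, and the inequality holds
  because $d_1(\cdot,w)$ is $1$-Lipschitz with respect to $d_0$.

  Now let $u,v \in S \times A$. If $e(u,v) < t$, then
  $\kappa \in B$ and $\kappa\gamma \in B$ for some $\kappa$, contrary to
  $\gamma \notin B^{-1}B$. So $t + e(u,v) \ge M$, and likewise
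  $t + e(v,u) \ge M$. Thus $d_1 = d_0$ on $S \times A$, and the claim
  follows.

  \medskip
  \textbf{Claim 2.} $d_1(p',\phi(\gamma)q') \ge t + \min\{t,P_0,Q_0\}$.

  \textit{Proof of Claim 2.} We estimate the three terms in the
  definition of $d_1$. The first equals $2t$, since
  $\phi(\gamma) \notin B$.

  For the second term take $\kappa \in \Gamma$ and put $\delta = \kappa$
  and $\delta' = \phi(\gamma)^{-1}\kappa\gamma$. Then
  $\gamma \in D(\delta,\delta')$ and
  \[ d_0(p',\kappa p) + d_0(\kappa\gamma q,\phi(\gamma)q')
     = d_0(p',\delta p) + d_0(q',\delta' q). \]
  If this sum is less than $t$, then $\delta,\delta' \in B$. In that
  case $D(\delta,\delta') \notin \cI$ by the choice of $\gamma$, so the
  sum is at least $P_0$. Hence $e(p',\phi(\gamma)q') \ge \min\{t,P_0\}$.

  For the third term put $\delta = \kappa\gamma$ and
  $\delta' = \phi(\gamma)^{-1}\kappa$. Then
  $\gamma \in E(\delta,\delta')$ and
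  \[ d_0(\phi(\gamma)q',\kappa p) + d_0(\kappa\gamma q,p')
     = d_0(p',\delta q) + d_0(q',\delta' p). \]
  The same reasoning gives $e(\phi(\gamma)q',p') \ge \min\{t,Q_0\}$, and
  the claim is proved.

  \medskip
  By Claim 2 and the inequality $d_1(p,\gamma q) \le t$, the points
  $p,q,p',q'$ of $(Y,d_1)$ satisfy $L \ge \min\{t,P_0,Q_0\}$. Since
  $d_1 \le d_0$, they also satisfy $P \le P_0$ and $Q \le Q_0$, and
  therefore $\Phi \ge 0$. Realize $(Y,d_1)$ by Lemma \ref{lem:realize}.
  We get an action that is within $2\eta$ of $\pi$ on the window and for
  which $\Phi \ge -8\eta > -\eps$ at $x,y,x',y'$.
\end{proof}

We also need a way to tell orbits apart. For a finite non-empty set
$C \subseteq \Gamma \setminus \{1\}$ define on any $\Gamma$-space the
$2$-Lipschitz function
\[ f_C(x) = \min_{c \in C} d(x,cx). \]

\begin{lemma}\label{lem:displacement}
  For a generic $\pi \in \Rep(\Gamma)$, none of the functions $f_C$ is
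  constant on a non-empty open subset of $\X$. In particular, $\pi$ is
  injective. If $\X = \U$, then generically each $f_C$ is also
  unbounded.
\end{lemma}

\begin{proof}
  Fix $C$, a non-empty set $O$ from a countable base of $\X$, and a
  point $z \in O$. The set of actions for which $f_C$ is not constant on
  $O$ is open. To see that it is dense, take $\pi$ and
  $0 < r < \Delta/2$. Replace the metric of $\X$ by
  $d' = \min\{d, \Delta - 2r\}$, and adjoin a free orbit $\Gamma z^*$
  with the distances
  \[ d'(\gamma z^*,x) = r + d'(\gamma z,x), \qquad
     d'(\gamma z^*,\gamma' z^*) = 2r + d'(\gamma z,\gamma' z) \]
  for $x \in \X$ and $\gamma \ne \gamma'$. The result is a $2r$-model of
  $(\X,\pi)$ on every window, and in it $f_C(z^*) = f_C(z) + 2r$. Apply
  Lemma \ref{lem:realize} to a window $(S,A)$ with $z \in A$. If $r$ is
  small, then the images of $z$ and $z^*$ both lie in $O$, as required.

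  If $\X = \U$, then $d' = d$ on $\X$, so we get an $\eta$-model for
  every $\eta > 0$, however large $r$ is. Hence the open set
  $\{\pi : \sup f_C > n\}$ is dense for every $n$.
\end{proof}

\section{Powers of a Generic Isometry}
\label{sec:powers}

In this section $\Gamma = \Z$ and $\cI$ is the ideal of finite sets.

\begin{theorem}\label{thm:formula}
  For a generic $g \in \Iso(\U)$ and all $x,y,x',y' \in \U$,
  \[ \sup_{n \in \Z} \big[ d(x',g^ny') - d(x,g^ny) \big]
     = \inf_{k \in \Z} \big[ d(x',g^kx) + d(y',g^ky) \big]. \]
  The same holds in $\U_1$ after both sides are truncated at $1/2$.
\end{theorem}

\begin{proof}
  The left side is at most the right side by the triangle inequality.
  For the converse let $H = \Z$ and let $\phi$ be the identity. The set
  $D(k,k')$ is $\Z$ if $k = k'$ and is empty otherwise, so $P$ is the
  right side. The set $E(k,k') = \{n : 2n = k - k'\}$ is finite, so
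  $Q = \infty$. Now apply Proposition \ref{prop:main}.
\end{proof}

The next proof treats all pairs of powers at once. It is the case
$n = -m$ that we claim as new.

\begin{theorem}\label{thm:inverse}
  Let $g$ be a generic isometry of $\U$ or of $\U_1$, and let $m \ne n$
  be non-zero integers. Then there is no $1$-Lipschitz map
  $h : \X \to \X$ with $hg^m = g^nh$. In particular, $g$ is not
  conjugate to $g^{-1}$, and so it is not a product of two involutions.
\end{theorem}

\begin{proof}
  Let $H = m\Z$ and $\phi(mj) = nj$. We may assume that $g$ satisfies
  the conclusions of Proposition \ref{prop:main} and Lemma
  \ref{lem:displacement}. Since $m \ne n$, each set $D(k,k')$ has at
  most one element, and so $P = \infty$.

  Suppose that $h$ exists. Take any $x,y \in \X$ and put $x' = hx$,
  $y' = hy$. For every $j \in \Z$ we have
  \[ d(hx,g^{nj}hy) = d(hx,hg^{mj}y) \le d(x,g^{mj}y). \]
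  Thus $L \le 0$, and therefore $Q = 0$. In particular, $hx$ lies in the
  closure of the orbit of $y$. The function $f(z) = d(z,gz)$ is
  continuous and constant on orbits, so $f(hx) = f(y)$. As $y$ was
  arbitrary, $f$ is constant, which contradicts Lemma
  \ref{lem:displacement}.
\end{proof}

\begin{remark}
  In $\U$ even a bounded additive error does not help. If $hg^m = g^nh$
  and $d(hx,hy) \le d(x,y) + c$ for all $x,y$, then the same argument
  gives $Q \le c$, and hence $|f(hx) - f(y)| \le 2c$ for all $y$. But
  $f$ is unbounded.
\end{remark}

\section{Intertwiners of Generic Actions of Countable Groups}
\label{sec:groups}

We return to a countable group $\Gamma$, an infinite subgroup $H$, and
an injective homomorphism $\phi : H \to \Gamma$. Recall that $\FC(H)$ is
the normal subgroup of $H$ consisting of the elements whose centralizers
have finite index in $H$. An infinite group $H$ is {\it ICC\/} if
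$\FC(H)$ is trivial. A group has {\it unique roots\/} if $a^k = b^k$
with $k \ge 1$ implies $a = b$. Free groups, torsion-free nilpotent
groups and torsion-free hyperbolic groups are examples.

To find a suitable ideal we use the following result from \cite{N}.

\begin{theorem}[B. H. Neumann]\label{thm:neumann}
  No group is a union of finitely many cosets of subgroups of infinite
  index.
\end{theorem}

Taking translates, we see that finitely many such cosets cannot cover a
subgroup of finite index either.

\begin{definition}
  A subset of $H$ is {\it small\/} if its intersection with some finite
  index subgroup of $H$ is covered by finitely many cosets of infinite
  index subgroups of $H$.
\end{definition}

Small sets form an ideal by Theorem \ref{thm:neumann}.

\begin{lemma}\label{lem:cosets}
  Let $\delta,\delta' \in \Gamma$.
  \begin{enumerate}[(i)]
  \item If $D(\delta,\delta')$ is not small, then
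    $\delta = \delta' \in V(\phi)$.
  \item If $H$ is abelian and $E(\delta,\delta')$ is not small, then
    $\phi(\gamma) = \delta\gamma^{-1}\delta^{-1}$ for all $\gamma$ in a
    finite index subgroup of $H$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A coset of a subgroup $J \le H$ is small if $J$ has infinite index. It
  is also small if $J$ has finite index and the coset is disjoint from
  $J$. So a coset that is not small is a subgroup of finite index.

  A non-empty set $D(\delta,\delta')$ is a left coset of the subgroup
  $\{\gamma : \phi(\gamma) = \delta'\gamma\delta'^{-1}\}$. If $H$ is
  abelian, then a non-empty set $E(\delta,\delta')$ is a coset of the
  subgroup $\{\gamma : \phi(\gamma) = \delta'\gamma^{-1}\delta'^{-1}\}$.
  Finally, either set contains $1$ only if $\delta = \delta'$.
\end{proof}

\begin{lemma}\label{lem:flips}
  If $\FC(H)$ has infinite index in $H$, then some ideal contains all
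  small sets and all the sets $E(\delta,\delta')$.
\end{lemma}

\begin{proof}
  Otherwise there is a finite index subgroup $H_0 \le H$ contained in
  $K \cup E_1 \cup \dots \cup E_k$, where $K$ is a finite union of
  cosets of infinite index subgroups and $E_l = E(\delta_l,\delta_l')$.
  Choose $s_0,\ldots,s_k \in H_0$ that are pairwise distinct modulo
  $\FC(H)$.

  Let $\gamma \in H_0$ lie outside $\bigcup_i Ks_i^{-1}$. Then there are
  $i \ne j$ and $l$ such that $\gamma s_i, \gamma s_j \in E_l$. Since
  $\phi(\xi) = \delta_l\xi^{-1}\delta_l'^{-1}$ for $\xi \in E_l$, we get
  \[ \phi(s_i^{-1}s_j) = \phi(\gamma s_i)^{-1}\phi(\gamma s_j)
     = \delta_l'\,\gamma\,(s_is_j^{-1})\,\gamma^{-1}\delta_l'^{-1}. \]
  For given $i,j,l$ this equation confines $\gamma$ to one coset of the
  centralizer of $s_is_j^{-1}$ in $H$, and this centralizer has infinite
  index. Thus $H_0$ is covered by finitely many cosets of infinite index
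  subgroups, contrary to Theorem \ref{thm:neumann}.
\end{proof}

\begin{theorem}\label{thm:general}
  Suppose that at least one of the following holds:
  \begin{enumerate}[(i)]
  \item $\FC(H)$ has infinite index in $H$;
  \item $\FC(\Gamma) \ne \{1\}$;
  \item $\Gamma$ has unique roots.
  \end{enumerate}
  Then for a generic $\pi \in \Rep(\Gamma)$ every $1$-Lipschitz
  $\phi$-intertwiner $h$ satisfies
  \begin{equation}\label{eq:pairs}
    \inf_{\delta \in V(\phi)}
    \big[ d(hx,\delta x) + d(hy,\delta y) \big] = 0
    \quad \text{for all $x,y \in \X$}.
  \end{equation}
  In particular, such an $h$ preserves distances, and it can exist only
  if $\phi$ is virtually inner.
\end{theorem}

\begin{proof}
  Let $\cI$ be the ideal from Lemma \ref{lem:flips} if (i) holds, and
  the ideal of small sets otherwise. Let $\pi$ satisfy the conclusions
  of Proposition \ref{prop:main} and Lemma \ref{lem:displacement}. Write
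  $P(x,y)$ and $Q(x,y)$ for the values of $P$ and $Q$ at $x,y,hx,hy$. As
  in the proof of Theorem \ref{thm:inverse} we have $L \le 0$, and so
  \begin{equation}\label{eq:min}
    \min\{P(x,y),Q(x,y)\} = 0 \quad \text{for all $x,y \in \X$}.
  \end{equation}
  By Lemma \ref{lem:cosets}(i), the equality in \eqref{eq:pairs} holds
  whenever $P(x,y) = 0$. The set of pairs for which it holds is closed.
  It is therefore enough to show that $Q(x,y) > 0$ on a dense set of
  pairs. Under (i) we have $Q = \infty$, so assume that (i) fails.

  Let $\Sigma$ be the set of those $\delta$ for which
  $D(\delta,\delta')$ or $E(\delta,\delta')$ is not small for some
  $\delta'$. We claim that there are finite non-empty sets
  $C,C' \subseteq \Gamma \setminus \{1\}$ such that
  \begin{equation}\label{eq:invariant}
    f_{C'}(\delta z) = f_C(z)
    \quad \text{for all $\delta \in \Sigma$ and $z \in \X$}.
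  \end{equation}

  \textbf{Case 1.} Condition (ii) holds. Take $C = C'$ to be a finite
  conjugacy class of $\Gamma$ other than $\{1\}$.

  \textbf{Case 2.} Condition (iii) holds. In a group with unique roots,
  an element that commutes with $b^k$ for some $k \ge 1$ commutes with
  $b$. Hence $\FC(H)$ is the center of $H$. Since it has finite index,
  every element of $H$ has a central positive power, and so $H$ is
  abelian. Fix $a \in H \setminus \{1\}$. By Lemma \ref{lem:cosets}, for
  each $\delta \in \Sigma$ there is $k \ge 1$ with
  $\phi(a)^k = \delta a^{\pm k}\delta^{-1}$. Therefore
  $\phi(a) = \delta a^{\pm 1}\delta^{-1}$, and we may take $C = \{a\}$
  and $C' = \{\phi(a)\}$.

  This proves the claim. Applying \eqref{eq:min} with $y = x$, we see
  that $hx \in \overline{\Sigma x}$. So $f_{C'}(hx) = f_C(x)$ by
  \eqref{eq:invariant}. If $Q(x,y) = 0$, then also
  $hx \in \overline{\Sigma y}$, and so $f_{C'}(hx) = f_C(y)$. Thus
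  $Q(x,y) > 0$ whenever $f_C(x) \ne f_C(y)$, and such pairs are dense by
  Lemma \ref{lem:displacement}.
\end{proof}

The comeager set in this theorem depends on $\phi$, but of course one
such set serves any countable family of homomorphisms.

\begin{corollary}\label{cor:aut}
  Let $\alpha$ be an automorphism of a countably infinite group
  $\Gamma$. If $\pi \circ \alpha$ is conjugate to $\pi$ for a non-meager
  set of $\pi \in \Rep(\Gamma)$, then $\alpha$ is virtually inner.
\end{corollary}

\begin{proof}
  When $H = \Gamma$, one of the conditions (i) and (ii) of Theorem
  \ref{thm:general} always holds.
\end{proof}

\begin{corollary}\label{cor:icc}
  If $\Gamma$ is ICC, then for a generic $\pi$ the centralizer of
  $\pi(\Gamma)$ in $\Iso(\X)$ is trivial. If $\Gamma$ is also finitely
  generated, then generically $\pi(\Gamma)$ is its own normalizer.
\end{corollary}

\begin{proof}
  Let $\alpha$ be an automorphism of $\Gamma$. Any two elements of
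  $V(\alpha)$ differ by an element of $\FC(\Gamma)$, so $V(\alpha)$ has
  at most one element $\delta$. By \eqref{eq:pairs}, the only possible
  isometric $\alpha$-intertwiner is $\pi(\delta)$. Taking
  $\alpha = \mathrm{id}$ gives the first statement. Since $\pi$ is
  injective, an isometry that normalizes $\pi(\Gamma)$ is an
  $\alpha$-intertwiner for some $\alpha$. The second statement follows,
  because a finitely generated group has countably many automorphisms.
\end{proof}

\begin{corollary}\label{cor:roots}
  Let $\Gamma$ be a countable group with unique roots. For a generic
  $\pi$, two finite tuples from $\Gamma$ have diagonally conjugate
  images in $\Iso(\X)$ if and only if they are diagonally conjugate in
  $\Gamma$.
\end{corollary}

\begin{proof}
  Let $\pi$ be injective and satisfy the conclusion of Theorem
  \ref{thm:general} for the countably many pairs $(H,\phi)$ with $H$
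  finitely generated. Suppose that $h\pi(a_i)h^{-1} = \pi(b_i)$ for
  $i \le n$. Then $a_i \mapsto b_i$ extends to an injective homomorphism
  $\phi$ on $H = \langle a_1,\ldots,a_n \rangle$. We may assume that $H$
  is non-trivial, hence infinite. So there is $\delta \in V(\phi)$. For
  each $i$ we have $b_i^k = \delta a_i^k\delta^{-1}$ for some $k \ge 1$,
  and therefore $b_i = \delta a_i\delta^{-1}$. The converse is obvious.
\end{proof}

\section{Actions of Abelian and Dihedral Groups}
\label{sec:abelian}

Theorem \ref{thm:general} approximates an intertwiner on two points at a
time. For abelian groups we can pass to arbitrary finite sets. We need
one more consequence of Lemma \ref{lem:sparse}.

\begin{lemma}\label{lem:quotient}
  Let $\Lambda$ be a countable group, let $(S,A)$ be a window in a
  $\Lambda$-space $X$, and let $\eta > 0$. There is a finite set
  $T \subseteq \Lambda \setminus \{1\}$ such that, for every normal
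  subgroup $N$ of $\Lambda$ disjoint from $T$, the space $X$ has an
  $\eta$-model on $(S,A)$ on which $N$ acts trivially.
\end{lemma}

\begin{proof}
  Take $(Y,d_0)$ and $B$ from Lemma \ref{lem:sparse}, and put
  $T = B \setminus \{1\}$. Since $N$ is normal,
  $\inf_{\nu \in N} d_0(u,\nu v)$ is an invariant pseudometric on $Y$.
  It agrees with $d_0$ on $S \times A$, because $N \cap T = \emptyset$.
  It remains to identify points at distance zero.
\end{proof}

When $\X = \U$, the group $H = \Gamma$ is torsion-free and $\phi$ is the
identity, the following theorem for isometries is due to Melleray and
Tsankov \cite{MT}. As in their work, we regard a commuting isometry as
an extension of the action to a larger abelian group.

\begin{theorem}\label{thm:abelian}
  Let $H$ be an infinite subgroup of a countable abelian group $\Gamma$,
  let $\phi : H \to \Gamma$ be an injective homomorphism, and let $\pi$
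  be generic. If $\phi$ is not the inclusion, then there is no
  $1$-Lipschitz $\phi$-intertwiner. If $\phi$ is the inclusion, then the
  $1$-Lipschitz $\phi$-intertwiners are exactly the elements of the
  closure of $\pi(\Gamma)$ in $\Iso(\X)$.
\end{theorem}

\begin{proof}
  For tuples $\bar a,\bar b$ of equal length from a fixed countable
  dense subset of $\X$ and for rational $\eps > 0$, consider the open
  set
  \[ W(\bar a,\bar b,\eps) = \{\rho \in \Rep(\Gamma) :
     \exists \delta \in \Gamma\ \forall i\ \
     d(\rho(\delta)a_i,b_i) < \eps\}. \]
  We assume that $\pi$ lies on the boundary of none of these sets, and
  that it satisfies the conclusions of Theorem \ref{thm:general} and
  Lemma \ref{lem:displacement}. Let $h$ be a $1$-Lipschitz
  $\phi$-intertwiner.

  Applying \eqref{eq:pairs} to the pairs $(x,\gamma x)$, we see that $h$
  commutes with $\pi(\Gamma)$. So the image of $h$ is invariant. It is
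  also closed, since $h$ preserves distances. By \eqref{eq:pairs}, every
  $x$ lies in the orbit closure of $hx$, and hence $h \in \Iso(\X)$. For
  $\gamma \in H$ we have
  $\pi(\phi(\gamma))h = h\pi(\gamma) = \pi(\gamma)h$, so $\phi$ is the
  inclusion. Every element of $\overline{\pi(\Gamma)}$ commutes with
  $\pi(H)$, so it remains to show that $h \in \overline{\pi(\Gamma)}$.

  Write $\Gamma^k = \{\gamma^k : \gamma \in \Gamma\}$. Let $m$ be the
  least positive integer for which $\Gamma^m$ is finite, and let $m = 0$
  if there is no such integer.

  \medskip
  \textbf{Claim 1.} We may assume that $h^m = 1$.

  \textit{Proof of Claim 1.} Suppose that $m > 0$. As $h$ commutes with
  $\pi(\Gamma)$, we have $d(h^mx,\delta^mx) \le m\,d(hx,\delta x)$ for
  all $x$ and $\delta$. Since $\Gamma^m$ is finite, \eqref{eq:pairs}
  implies that on any two points $x,y$ the map $h^m$ agrees with some
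  element of $\Gamma^m$. By Lemma \ref{lem:displacement} we can fix a
  point $x$ whose stabilizer in $\Gamma^m$ is trivial. Then this element
  does not depend on $y$. So $h^m = \pi(\gamma_0^m)$ for some
  $\gamma_0$, and we replace $h$ by $\pi(\gamma_0)^{-1}h$.

  \medskip
  Let $\Lambda = \Gamma \times \langle \tau \rangle$, where $\tau$ has
  order $m$ (infinite order if $m = 0$). Extend $\pi$ to $\Lambda$ by
  letting $\tau$ act as $h$.

  \medskip
  \textbf{Claim 2.} For every finite
  $T \subseteq \Lambda \setminus \{1\}$ there is a retraction
  $\Lambda \to \Gamma$ whose kernel is disjoint from $T$.

  \textit{Proof of Claim 2.} The possible images $\delta$ of $\tau$ form
  the subgroup $J = \{\delta \in \Gamma : \delta^m = 1\}$, which has
  finite index in $\Gamma$. Write an element of $T$ as $\gamma\tau^k$,
  with $0 \le k < m$ if $m > 0$. If $k = 0$, then it is never in the
  kernel. Otherwise $\Gamma^k$ is infinite, so the equation
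  $\gamma\delta^k = 1$ confines $\delta$ to a coset of an infinite index
  subgroup of $\Gamma$. By Theorem \ref{thm:neumann} these cosets do not
  cover $J$, and the claim follows.

  \medskip
  Now let $\bar a$ and $\eps$ be given, and choose $\bar b$ with
  $d(ha_i,b_i) < \eps/2$. Take $\eta < \eps/4$ and any window $(S,A)$
  for the action of $\Lambda$ such that $\tau \in S$ and all
  $a_i \in A$. By Lemma \ref{lem:quotient} and Claim 2, there is an
  $\eta$-model on which $\tau$ acts as some $\delta \in \Gamma$. Its
  realization $\rho$ from Lemma \ref{lem:realize} satisfies
  $d(\rho(\delta)a_i,ha_i) \le 2\eta$, and so
  $\rho|_\Gamma \in W(\bar a,\bar b,\eps)$. Hence $\pi$ lies in the
  closure of $W(\bar a,\bar b,\eps)$, and therefore in this set itself.
  Thus some element of $\pi(\Gamma)$ is within $2\eps$ of $h$ on
  $\bar a$.
\end{proof}

Finally, we show that Corollary \ref{cor:aut} becomes false if
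``virtually inner'' is replaced by ``inner''. Let
\[ \Gamma = \langle g,\sigma \mid \sigma^2 = 1,\
   \sigma g\sigma = g^{-1} \rangle \]
be the infinite dihedral group, and define $\alpha$ by $\alpha(g) = g$
and $\alpha(\sigma) = g\sigma$. This automorphism is not inner, because
it acts non-trivially on the abelianization of $\Gamma$.

\begin{theorem}\label{thm:dihedral}
  For a generic action $\pi$ of the infinite dihedral group on $\X$, the
  action $\pi \circ \alpha$ is conjugate to $\pi$.
\end{theorem}

\begin{proof}
  We construct a square root of $\pi(g)$ as a limit of its powers. Fix
  finite sets $\emptyset = F_0 \subseteq F_1 \subseteq \cdots$ whose
  union is dense in $\X$, put $\eps_k = 2^{-k}$, and consider the open
  sets
  \begin{align*}
    O(k,n) &= \{\pi : \forall x \in F_k\ \ d(x,g^{2n-1}x) < \eps_k\},\\
    W(k,n) &= \bigcup_{n' \in \Z} \{\pi \in O(k+1,n') :
      \forall x \in F_k\ \ d(g^nx,g^{n'}x) < 2\eps_k\}.
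  \end{align*}

  \textbf{Claim.} $O(k,n)$ is contained in the closure of $W(k,n)$.

  \textit{Proof of the Claim.} Take $\pi \in O(k,n)$, a number
  $\eta > 0$, and a window $(S,A)$ with $g^n \in S$ and
  $F_{k+1} \subseteq A$. Embed $\Gamma$ as a subgroup of index two in
  the infinite dihedral group $\Lambda = \langle r,\sigma \rangle$ by
  setting $g = r^2$, and put $u = rg^{-n}$. Then $u$ commutes with $g$,
  $\sigma u\sigma = u^{-1}$, and $u^{-2} = g^{2n-1}$.

  Let $X = \X \sqcup u\X$ be the $\Lambda$-set induced from $\pi$. For
  $x,y \in \X$ join $x$ to $y$, and $ux$ to $uy$, by edges of length
  $d(x,y)$. Also join every $z \in \Gamma F_k$ to $uz$ and to $u^{-1}z$
  by edges of length $\eps_k$. By the relations above, this weighted
  graph is invariant under $g$, $\sigma$ and $u$, hence under $\Lambda$.

  The only conjugates of $g^{2n-1}$ are $g^{\pm(2n-1)}$, so
  $d(z,g^{2n-1}z) < \eps_k$ for all $z \in \Gamma F_k$. Since
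  $u^{-1}z = ug^{2n-1}z$, the map $X \to \X$ that sends both $x$ and
  $ux$ to $x$ does not increase the length of any edge. So the path
  distance agrees with $d$ on $\X$. Truncate it at a positive real
  number between $\diam(SA)$ and $\Delta$. Then $X$ is a $\Lambda$-space
  in which the distances on $SA$ are unchanged and
  $d(g^nx,rx) \le \eps_k$ for $x \in F_k$.

  Apply Lemma \ref{lem:quotient} to the window $(S \cup \{r\},A)$ in $X$
  and to $N = \langle r^{2n'-1} \rangle$ with $n'$ large. On the
  resulting model $r$ acts as $g^{n'}$, and $g^{2n'-1}$ acts trivially.
  As a $\Gamma$-space it is an $\eta$-model of $(\X,\pi)$ on $(S,A)$.
  Its realization $\rho$ from Lemma \ref{lem:realize} satisfies
  \[ d(x,\rho(g^{2n'-1})x) \le 2\eta \quad \text{for } x \in F_{k+1}, \]
  \[ d(\rho(g^n)x,\rho(g^{n'})x) \le \eps_k + 3\eta
     \quad \text{for } x \in F_k. \]
  So $\rho \in W(k,n)$ if $\eta$ is small, and the claim is proved.

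  \medskip
  A generic $\pi$ lies on the boundary of none of the sets $W(k,n)$.
  Starting from $O(0,0) = \Rep(\Gamma)$, we can therefore choose
  integers $n_k$ inductively so that $\pi \in O(k,n_k)$ and
  $d(g^{n_k}x,g^{n_{k+1}}x) < 2\eps_k$ for $x \in F_k$. The isometries
  $\pi(g^{n_k})$ converge pointwise. So do their inverses, since
  $d(g^{-i}x,g^{-j}x) = d(g^ix,g^jx)$. Hence their limit $h$ belongs to
  $\Iso(\X)$, and it commutes with $\pi(g)$. Moreover
  $\pi(g^{2n_k}) \to \pi(g)$, and so
  \[ h\pi(\sigma)h^{-1} = \lim_k \pi(g^{2n_k}\sigma) = \pi(g\sigma).
     \qedhere \]
\end{proof}

\begin{remark}
  For a general group we have not determined which virtually inner
  automorphisms preserve the conjugacy class of a generic action. We
  also do not know whether the pairs in \eqref{eq:pairs} can always be
  replaced by arbitrary finite tuples.
\end{remark}

\end{document}
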